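\documentclass[reprint,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\operatorname{pa}}

\begin{document}

\title{Direction of coupling from smoothness of maps between embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A model-free measure is constructed that finds the direction of coupling between chaotic signals even under generalized synchronization.
For almost every smooth network of maps with a transitive graph, one chaotic variable influences another if and only if its delay vector is an infinitely differentiable function of the other's on a set of large probability.
Neither continuity nor any fixed order of differentiability gives such a criterion.
The measure is computed from one noise-free record of the two signals.
Almost surely, it tends to one when there is influence, stays bounded away from one when there is none, and tends to zero for independent signals.
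No hyperbolicity or mixing is assumed.
\end{abstract}

\maketitle

Delay embedding turns a question about coupling into a question about the \emph{cross map} between two reconstructed state spaces. Nichkawde~\cite{Nichkawde} showed that two variables which embed the same attractor are related by a continuous cross map, and measured coupling with the continuity statistic of Pecora et al.~\cite{Pecora}. That condition is only necessary. The limits zero and one of the statistic were supported numerically, and a rule for the direction of coupling was left as a conjecture.

The embedding theorems~\cite{Takens,SYC,Stark} provide a cross map from the response to the driver, which is opposite to the orientation conjectured in Ref.~\cite{Nichkawde}. This map underlies convergent cross mapping~\cite{Sugihara}, cross map smoothness~\cite{Ma}, topological causality~\cite{Harnack} and continuity scaling~\cite{Ying}. Cummins et al.~\cite{Cummins} extended the theory to networks with weak or moderate coupling. They identified the transitive closure of the interaction graph as the most that reconstruction can deliver.

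The difficulty lies in the converse, since a cross map can exist without any influence. Under generalized synchronization the cross maps are continuous in both directions~\cite{Amigo}, and both can be differentiable~\cite{HOY}. Time lags~\cite{Ye} and neighborhood sizes~\cite{Laminski} have been used in this regime with numerical support. The recent classification of Sauer and Sugihara~\cite{SS} leaves generalized synchronization and mutual coupling in a single class, and describes their separation as a challenge for any method. Limits to the regularity of synchronization maps are known for special drivers, such as hyperbolic and piecewise affine Markov maps~\cite{HNW,Diaz,FQ}. Those results suggest that the order of smoothness may carry the missing information.

This paper proves that it does. The main features are as follows.
\begin{enumerate}
\item The condition for coupling is necessary and sufficient, and it includes the direction.
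\item It holds at every coupling strength. Synchronization caused by a one-way drive or by a hidden common driver is distinguished from mutual coupling.
\item The asymptotic bounds of the associated statistic are proved, almost surely, for a single record.
\item Chaos is required only in the sense of positive entropy. One exceptional set of networks serves for all the invariant measures considered.
\end{enumerate}

Section~\ref{sec:cond} states the condition and Section~\ref{sec:stat} defines the statistic. Section~\ref{sec:emb} proves the embedding result that is needed. Section~\ref{sec:limits} derives the limits one and zero. Section~\ref{sec:wrong} contains the main argument, which bounds the statistic in the absence of influence. Section~\ref{sec:sync} applies the results to synchronized systems, and Section~\ref{sec:concl} concludes. Supporting results are proved in the appendices.

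\section{\label{sec:cond}Necessary and sufficient condition for coupling}

Let $G$ be a directed graph on $\{1,\dots,d\}$ with a loop at every vertex. Let $\pa(l)$ be the set of vertices with an edge into $l$. A \emph{network} on $G$ is a map $F=(f_1,\dots,f_d)$ acting on scalar variables by
\begin{align}
x_l(t+1)=f_l\big(x_{\pa(l)}(t)\big),\qquad f_l\in C^\infty(\R^{\pa(l)}).\label{eq:net}
\end{align}
The vector $x_{\pa(l)}$ is the \emph{input} of $l$. Let $A(l)$ be the set of vertices with a directed path to $l$. The variables $x_{A(l)}$ form an autonomous subsystem. Variable $i$ \emph{influences} $j$ if $i\in A(j)$.

The graph is \emph{transitive} if $\pa(l)=A(l)$ for all $l$. This covers a driver and a response, two mutually coupled systems, two systems with a common driver, and two uncoupled systems, each of any dimension.

``Almost every network'' refers to prevalence in the Fr\'echet space of networks on $G$~\cite{HSY}. A Borel set is \emph{shy} if some compactly supported probability measure vanishes on all its translates. Subsets and countable unions of shy sets are shy, and their complements are dense. A property holds for almost every $F$ if it fails only on a shy set.

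\textit{Definition}: A \emph{regime} of $F$ is a bounded stationary ergodic process $(x(t))_{t\in\mathbb Z}$ that solves Eq.~(\ref{eq:net}), has no periodic subsystem $x_{A(l)}$, and satisfies $\mathbb E\log|\det DF(x(0))|>-\infty$.

The last condition says that the Lyapunov exponents are finite. The map $F$ need not be invertible. Vectors carry the maximum norm and matrices the induced norm. Given a regime, fix positive integers $B$ and $\Lambda$ such that
\begin{align}
|x(t)|\le B,\qquad \|DF\|\le e^{\Lambda}\ \text{ on }[-B-1,B+1]^d,\qquad
\mathbb E\log^+\|DF(x(0))^{-1}\|<\Lambda .\label{eq:BL}
\end{align}
Let $h_i$ be the Kolmogorov--Sinai entropy of $x_{A(i)}$, which is finite. For almost every network, Proposition~1 below shows that $h_i$ is also the entropy of the scalar signal $x_i$.

Only two variables $x_i$ and $x_j$ are observed. Fix $m\ge 2d+1$ and form the delay vectors
\begin{align}
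u(t)=\big(x_j(t-m+1),\dots,x_j(t)\big),\qquad
v(t)=\big(x_i(t),\dots,x_i(t+m-1)\big).
\end{align}

\textit{Theorem 1}: There is a constant $C_d$, depending only on $d$, with the following property. Let $G$ be transitive. For almost every network on $G$, every regime, and all $i,j$ with $h_i>0$, these statements are equivalent:
\begin{enumerate}
\item[(i)] Variable $i$ influences $j$.
\item[(ii)] For every $\delta>0$ there is a $C^\infty$ map $\Psi:\R^m\to\R^m$ with $\Pr[v(0)=\Psi(u(0))]>1-\delta$.
\item[(iii)] There is a $C^r$ map $\Psi:\R^m\to\R^m$ with $\Pr[v(0)=\Psi(u(0))]>1/2$, for some integer $r$ larger than
\begin{align}
\kappa^*=C_d\,\Lambda\,(1+m/h_i).\label{eq:kstar}
\end{align}
\end{enumerate}
The same holds on an arbitrary graph whenever, almost surely,
\begin{align}
|x_{\pa(i)}(s)-x_{\pa(i)}(0)|>\exp(-s^{1/3})\quad\text{for all large }s.\tag{R}
\end{align}

Condition (R) excludes extremely fast recurrence. It is satisfied if the observed signal $x_i$ obeys the same inequality. Appendix~\ref{sec:names} shows that it is automatic when $\pa(i)=A(i)$ and $h_i>0$. Transitivity is used nowhere else.

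\section{\label{sec:stat}Statistics to assess smoothness}

Smoothness is assessed through the error of local polynomial prediction~\cite{FS}, using the median residual~\cite{Rousseeuw}. For a positive integer $q$, divide $\R^m$ into half-open grid cubes of side $e^{-q}$. Let $\mathcal P_q$ consist of the maps $P:\R^m\to\R^m$ that, on each cube with lower corner $c$, are polynomials in $u-c$ of degree at most $q$ with coefficients bounded in modulus by $e^q$.

For a record of length $N$, choose $q=q_N$ with $q_N\to\infty$ and $q_N=o(\log N)$. One choice is $q_N=\lceil\sqrt{\log N}\rceil$. Let $E_N$ be the infimum of those $\eta$ for which some $P\in\mathcal P_q$ satisfies $|v(t)-P(u(t))|\le\eta$ for at least $N/2$ of the times $0\le t<N$. Define
\begin{align}
\kappa_N=\frac1q\log^+\frac1{E_N},\qquad
\theta_N(i|j)=\frac{\kappa_N}{1+\kappa_N}\in[0,1],
\end{align}
with $\theta_N=1$ if $E_N=0$. The number $\theta_N(i|j)$ is the proposed measure of the influence of $i$ on $j$.

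\textit{Theorem 2}: Let $G$ be any graph as above. For almost every network on $G$, every regime and all $i,j$, the following hold almost surely.
\begin{enumerate}
\item[(a)] If $i$ influences $j$, then $\theta_N(i|j)\to1$.
\item[(b)] Suppose that $h_i>0$, and that $G$ is transitive or (R) holds. If $i$ does not influence $j$, then
\begin{align*}
\limsup_{N\to\infty}\theta_N(i|j)\le\frac{\kappa^*}{1+\kappa^*}<1 .
\end{align*}
\item[(c)] If $h_i>0$ and the processes $x_i$ and $x_j$ are independent, then $\theta_N(i|j)\to0$.
\end{enumerate}

The two theorems are linked by the next observation.

\textit{Lemma 1}: If $\Psi$ is $C^r$, $r\ge1$, and $\Pr[v(0)=\Psi(u(0))]>1/2$, then $\liminf\kappa_N\ge r$ almost surely.

\textit{Proof}: On each cube that meets $[-B,B]^m$, take the Taylor polynomial of $\Psi$ of degree $r-1$ at the corner. Take zero elsewhere. For large $q$ this map is in $\mathcal P_q$ and approximates $\Psi$ on $[-B,B]^m$ to within $O(e^{-rq})$. By the ergodic theorem, $v(t)=\Psi(u(t))$ at more than $N/2$ times for all large $N$. $\square$

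\section{\label{sec:emb}Embedding a network from one variable}

The next result is an almost-everywhere version of the embedding theorems in Refs.~\cite{Stark,Cummins}. It is also related to Refs.~\cite{NV,BGS}. A proof is included because the observable is a fixed coordinate, the perturbations must respect $G$, and $F$ may be noninvertible.

Given finitely many orbit segments, the \emph{excess} $e_l$ is the number of distinct inputs $x_{\pa(l)}$ along them minus the number of distinct values of $x_l$. Since $l\in\pa(l)$, the excess is nonnegative. A value of $x_l$ that occurs with $k$ distinct inputs contributes $k-1$ to it. A segment $x(0),\dots,x(2d)$ is \emph{regular} if no variable repeats a value and $\det DF\neq0$ along it. The following is proved in Appendix~\ref{sec:general}.

\textit{Lemma 2}: Almost every network has these two properties.
\begin{enumerate}
\item[(A)] Any $k$ finite orbit segments satisfy $\sum_l e_l\le kd$.
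\item[(B)] For each $j$, the map $x_{A(j)}(0)\mapsto(x_j(0),\dots,x_j(2d))$ has injective derivative at every regular segment.
\end{enumerate}

\textit{Proposition 1}: Let $F$ satisfy (A) and (B). In every regime, almost surely no variable repeats a value. For every $j$ and $\delta>0$ there is a $C^\infty$ map $\Psi:\R^m\to\R^{A(j)}$ with $\Pr[x_{A(j)}(0)=\Psi(u(0))]>1-\delta$.

\textit{Proof}: First, $x_l(0)$ has no atom. Otherwise, by (A) with $k=1$ and ergodicity, the input of $l$ takes at most $d+1$ values on that atom. The event can then be reduced to one of positive probability on which all parents of $l$ are constant. Repeating this gives an atom of $x_{A(l)}(0)$. That subsystem would then be periodic.

Next, fix $s\ge1$ and consider the event that $x_l(0)=x_l(s)$ while the inputs at times $0$ and $s$ differ. If it had positive probability, it would occur along almost every orbit with infinitely many values of $x_l$, because there are no atoms. This contradicts (A). Hence, almost surely, an equality $x_l(0)=x_l(s)$ passes to the parents of $l$, and so to all of $A(l)$. It would make $x_l$ take finitely many values from then on, an event of probability zero. This proves the first assertion.

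For the second it is enough to take $m=2d+1$. The initial points of regular segments form an open set $\mathcal R$ of full probability. For $x=x(0)\in\mathcal R$ put
\begin{align*}
\Phi(x)=(x_j(0),\dots,x_j(2d)),\qquad W(x)=x_{A(j)}(2d).
\end{align*}
Suppose that $x,x'\in\mathcal R$ and $\Phi(x)=\Phi(x')$. Call $(l,t)$ exceptional if $x_l(t)=x'_l(t)$ while the two inputs of $l$ at time $t$ differ. By regularity, the exceptional pairs with a given $l$ involve distinct values of $x_l$. Property (A) with $k=2$ therefore allows at most $2d$ exceptional pairs, so one of the $2d+1$ times has none. At that time the equality $x_j(t)=x_j'(t)$ passes to all of $A(j)$. Hence $W(x)=W(x')$.

By (B), every point of $\mathcal R$ has a compact neighborhood $U\subset\mathcal R$ on which $W=\Psi_U\circ\Phi$ for some $C^\infty$ map $\Psi_U$ on $\R^m$. Choose $U_1,\dots,U_k$ whose union has probability above $1-\delta/2$. Inside the disjoint sets $\Phi(U_a)\setminus\bigcup_{a'<a}\Phi(U_{a'})$, choose compact sets $H_a$ with $\Pr[\Phi(x(0))\in\bigcup_aH_a]>1-\delta$. Smooth cutoffs give one map $\Psi$ that equals $\Psi_{U_a}$ on each $H_a$. By the preceding paragraph, $W(x)=\Psi(\Phi(x))$ whenever $x\in\mathcal R$ and $\Phi(x)\in\bigcup_aH_a$. Stationarity completes the proof. $\square$

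\section{\label{sec:limits}The statistic for coupled and for independent signals}

\textit{Proof of Theorem 2(a)}: If $i\in A(j)$, then $v(t)$ is a $C^\infty$ function of $x_{A(j)}(t)$. Proposition~1 gives statement (ii) of Theorem~1. Lemma~1 then applies for every $r$, so $\kappa_N\to\infty$. $\square$

This also proves (i)$\Rightarrow$(ii) in Theorem~1, and (ii)$\Rightarrow$(iii) is immediate. Lemma~1 and Theorem~2(b) give (iii)$\Rightarrow$(i). Only parts (b) and (c) of Theorem~2 remain.

Given a process and a finite partition $\xi$ of its range, the \emph{$b$-name at time $t$} is the list of cells visited at times $t,\dots,t+b-1$.

\textit{Proof of Theorem 2(c)}: The idea is that an accurate fit would compress the record of $x_i$. Choose a finite partition $\xi$ of $\R$ for which $x_i$ has entropy rate $h>0$. Choose $\delta>0$ with
\begin{align*}
(h+\delta)/2+\delta\log|\xi|<5h/8 .
\end{align*}
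By the Shannon--McMillan--Breiman theorem~\cite{Shields}, there is a $b>16\log3/h$ and a list of at most $e^{(h+\delta)b}$ $b$-names with total probability above $1-\delta/2$.

Proposition~1, applied to variable $i$, shows that the $b$-name at $t$ is almost surely a Borel function of $v(t)$. Lusin's theorem gives a compact set $H$ with $\Pr[v(0)\in H]>1-\delta$ on which this function is continuous and takes values in the list. Choose $\eta>0$ so that points of $H$ within $4\eta$ of each other have the same name.

Suppose that $N$ is large and $E_N<\eta$. Rounding the coefficients gives a map $P$ with error at most $2\eta$ at $N/2$ or more times. It belongs to a fixed set of $\exp(e^{O(q)})=e^{o(N)}$ maps. Sort the times $0\le t<N$ into three types.
\begin{enumerate}
\item If $v(t)\in H$ and the error is at most $2\eta$, then $P(u(t))$ determines the $b$-name at $t$.
\item At the other times with $v(t)\in H$, at most $N/2$ in number, there are at most $e^{(h+\delta)b}$ possible names.
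\item At the remaining times, at most $\delta N$ in number, there are at most $|\xi|^b$ possible names.
\end{enumerate}
The logarithms of these numbers of choices add up to at most $5hbN/8$. In some residue class modulo $b$ they add up to at most $5hN/8$. The $b$-names in that class determine the $N$-name apart from its first $b$ symbols. Allowing for $P$, the class and the types, the $N$-name lies in a set of size at most
\begin{align*}
e^{o(N)}\,b\,|\xi|^b\,3^{N/b+1}\,e^{5hN/8}\le e^{3hN/4}
\end{align*}
that is determined by the process $x_j$.

Almost surely the $N$-name has probability at most $e^{-7hN/8}$ for all large $N$. By independence, the chance that it has this property and lies in the above set is at most $e^{-hN/8}$. The Borel--Cantelli lemma gives $E_N\ge\eta$ for all large $N$. Hence $\kappa_N\to0$. $\square$

\section{\label{sec:wrong}The statistic in the absence of influence}

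Positive entropy supplies many segments of the record whose vectors $u$ nearly meet at several checkpoints, although the segments move apart in between. A very accurate fit imposes one equation on each segment at each checkpoint. If $i$ does not influence $j$, these equations can be disturbed independently, by changing $f_i$ at points visited only once. Each segment has just $d$ free initial values, and all segments share the same polynomials. With $d+2$ checkpoints there are therefore too many equations.

To make this precise, fix $i,j,m,B,\Lambda$. For an integer $n\ge m$ put
\begin{align*}
J=d+2,\quad L=4J,\quad C_1=2J(L+2),\qquad M=n^{m+1},\quad T=Ln+m,\quad \rho=e^{-\sqrt n}.
\end{align*}
Write $p=x_{\pa(i)}$ and $w=x_{A(i)}$. Fix a smooth function $\varphi:\R^{\pa(i)}\to[0,1]$ that equals $1$ for $|p|\le1$ and $0$ for $|p|\ge2$. The \emph{bumps of level $n$} are
\begin{align}
\psi_{n,\beta}(p)=e^{-n}\varphi\big((p-\beta)/\rho\big),\qquad \beta\in\rho\mathbb Z^{\pa(i)},\quad|\beta|\le B+1 .
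\end{align}

\textit{Definition}: Let $\|DF\|\le e^\Lambda$ on $[-B-1,B+1]^d$. An \emph{$n$-fit of accuracy $K$} consists of
\begin{enumerate}
\item orbit segments $x^a(0),\dots,x^a(T)$ in $[-B,B]^d$, for $1\le a\le M$, with delay vectors $u^a$ and $v^a$;
\item checkpoints $\tau_1<\dots<\tau_J$ in $\{n,2n,\dots,Ln\}$;
\item for $1\le k\le J$, a polynomial map $P_k:\R^m\to\R^m$ of degree at most $n$ with coefficients bounded by $e^n$, and a center $c_k$ with $|u^a(\tau_k)-c_k|\le1$ for all $a$;
\item for each pair $(a,k)$, a component index $\gamma(a,k)$ and a bump $\psi_{n,\beta(a,k)}$, the $MJ$ bumps being distinct.
\end{enumerate}
The residuals $R_{ak}=[v^a(\tau_k)-P_k(u^a(\tau_k)-c_k)]_{\gamma(a,k)}$ are required to satisfy
\begin{align}
|R|\le e^{-Kn},\qquad |Sy|\ge e^{-C_1\Lambda n}|y|\quad\text{for all }y\in\R^{MJ}.\label{eq:fit}
\end{align}
Here $S$ is the derivative of $R$ at $y=0$ when $\sum y_{ak}\psi_{n,\beta(a,k)}$ is added to $f_i$. The initial points, polynomials and centers are held fixed in this derivative.

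\textit{Proposition 2}: There is a constant $C_d'$ such that almost every network has $n$-fits of accuracy $K=C_d'\Lambda$ for only finitely many $n$.

The proof is in Appendix~\ref{sec:fits}. There are countably many choices of $i,j,m,B,\Lambda$, so almost every network satisfies Lemma~2 and Proposition~2 for all of them. Fix such a network.

\textit{Proof of Theorem 2(b)}: By Lemma~3 in Appendix~\ref{sec:names}, condition (R) holds in both cases. That lemma also provides a finite partition $\xi$ for the process $w$, with entropy rate $h>h_i/2$. Almost surely, for all large $b$:
\begin{enumerate}
\item[(N1)] every orbit of the subsystem in $[-B,B]^{A(i)}$ that starts within $e^{-2\Lambda b}$ of $w(0)$ has the same $b$-name as $w$ at time $0$;
\item[(N2)] the $b$-name at time $0$ does not recur at any time $0<s\le e^{hb/2}$.
\end{enumerate}
Put $D=\lceil12mJ/h\rceil$ and $n=Dq_N$, so that $n\to\infty$ and $n=o(\log N)$. It will be shown that, almost surely, every large $N$ with $\kappa_N>KD$ produces an $n$-fit of accuracy $K$. Proposition~2 then gives $\limsup\kappa_N\le KD$, which is the bound (\ref{eq:kstar}) with $C_d=24JC_d'$.

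One consequence of the ergodic theorem is used repeatedly.
\begin{enumerate}
\item[(F)] Suppose that, almost surely, a property $\mathcal E_n$ holds at time $0$ for all large $n$. Then, almost surely, the fraction of times in $[0,N')$ at which $\mathcal E_n$ fails tends to zero as $n,N'\to\infty$.
\end{enumerate}
To see this, apply the ergodic theorem to $\bigcap_{n\ge n_0}\mathcal E_n$ and let $n_0\to\infty$.

\textit{Step 1: Typical segments.} Choose $\delta>0$ with $\delta\log|\xi|\le h/4$. Proposition~1, applied to variable $i$, gives a smooth map $\Psi$ such that
\begin{align}
w(t)=\Psi\big(x_i(t-m+1),\dots,x_i(t)\big)\label{eq:self}
\end{align}
fails with probability less than $\delta/L$. Put $b=\lfloor n^{1/3}\rfloor$. Call a time $t$ \emph{good} if (N1) holds at $t$ for this $b$ and $|p(t+s)-p(t)|>6\rho$ for $0<s\le T$. By (R) and the absence of repeated values, time $0$ is good for all large $n$. By (F), all but $o(n)$ times in $[0,T]$ are good.

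Call a time in $[0,T]$ \emph{solitary} if its input $p$ is farther than $3\rho$ from the inputs at all other times in $[0,T]$. The inputs at good times are more than $6\rho$ apart, so each other input is within $3\rho$ of at most one of them. Thus all but $o(n)$ times are solitary.

Divide $[0,Ln)$ into $L$ \emph{blocks} of length $n$. The \emph{core} of a block is the block without its first $m$ times. Call $t$ \emph{clean} if it is good, Eq.~(\ref{eq:self}) holds, and $t-m+1,\dots,t$ are solitary times in one core. By the ergodic theorem and Eq.~(\ref{eq:BL}), almost surely for all large $n$,
\begin{align}
\#\{0\le t<Ln:\ t\text{ is not clean}\}\le\delta n,\qquad
\sum_{t=0}^{Ln-1}\log^+\|DF(x(t))^{-1}\|\le\Lambda Ln .\label{eq:typ}
\end{align}

Now consider the $N$ segments $x(s),\dots,x(s+T)$ with $0\le s<N$, measuring time in each from its start. Call a segment \emph{typical} if it satisfies Eq.~(\ref{eq:typ}) and (N2) holds for $n$-names at the start of each of its blocks. By (F), all but $o(N)$ segments are typical.

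\textit{Step 2: Few segments stay near a small set.} Let $Q\subset\R^{\pa(i)}$ have at most $n^{m+3}$ points. A block is \emph{covered} by $Q$ if, for each of its clean times $t$, the inputs $p(t-m+1),\dots,p(t)$ all lie within $3\rho$ of $Q$. The claim is that for large $N$, uniformly in $Q$,
\begin{align}
\#\{\text{typical segments with a block covered by }Q\}\le2LNe^{-hn/6}.\label{eq:cover}
\end{align}

Encode the $n$-name of a covered block from left to right. At a time that is not clean, record the symbol and advance one step. At a clean time $t$, record its position and $m$ points of $Q$ within $3\rho$ of $p(t-m+1),\dots,p(t)$, and advance $b$ steps. Since $x_i$ is a component of $p$, Eq.~(\ref{eq:self}) shows that two clean times with the same $m$ points have states $w$ within $O(\rho)$ of each other. This is less than $e^{-2\Lambda b}$ for large $n$, so their $b$-names agree by (N1).

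The code therefore determines the $n$-name. The number of codes is at most
\begin{align*}
(1+n|Q|^m)^{n/b+1}\,|\xi|^{\delta n}\le e^{o(n)+hn/4}\le e^{hn/3}.
\end{align*}
By (N2), a given $n$-name occurs in a given block position of at most $1+Ne^{-hn/2}\le2Ne^{-hn/2}$ typical segments. This proves Eq.~(\ref{eq:cover}).

\textit{Step 3: Segments that meet at checkpoints.} Suppose that $\kappa_N>KD$. Then some $P\in\mathcal P_q$ has error at most $e^{-Kn}$ at $N/2$ or more times in $[0,N)$. Write $v(t)=V(w(t))$ with $V$ smooth. Call a time $t$ \emph{fitted} if
\begin{align}
|v(t)-P(u(t))|\le e^{-Kn},\qquad |DV(w(t))\zeta|\ge e^{-n}|\zeta|\quad\text{for all }\zeta .\label{eq:fitted}
\end{align}
The matrix $DV(w(0))$ is almost surely injective by (B). By (F), there are at least $N/2-o(N)$ fitted times in $[0,N)$.

On average over the segments, a fraction at least $1/2-o(1)$ of the times $n,2n,\dots,Ln$ is thus fitted. Since $J=L/4$, at least $N/3-o(N)$ segments have $J$ or more fitted times among these. At least $N/4$ of those segments are typical.

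Classify them by their first $J$ such times $\tau_1<\dots<\tau_J$ and by the grid cubes that contain $u$ at these times. There are at most $2^L(4Be^q)^{mJ}=O(e^{hn/12})$ classes. Some class contains at least a constant times $Ne^{-hn/12}$ segments.

Draw $M$ segments independently and uniformly from this class. Let $Q_a$ be the set of inputs along all of them except the $a$th. It has at most $M(T+1)\le n^{m+3}$ points and is independent of the $a$th segment. By Eq.~(\ref{eq:cover}), the probability that for some $a$ the $a$th segment has a block covered by $Q_a$ is $O(Me^{-hn/12})$. This is less than one for large $N$.

Fix a draw for which this does not happen. The core of every block of every segment then contains an \emph{isolated} time, whose input is farther than $3\rho$ from the inputs at all other times of all $M$ segments. Let $c_k$ be the corner of the common cube at $\tau_k$, and let $P_k$ be the polynomial that represents $P$ on it. The first inequality in Eq.~(\ref{eq:fit}) holds for any choice of $\gamma$.

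\textit{Step 4: The residuals can be moved independently.} For each $(a,k)$, take an isolated time $\sigma$ of segment $a$ with $\tau_k-n+m\le\sigma<\tau_k$. Take $\beta(a,k)$ within $\rho$ of $p^a(\sigma)$. The bump equals $e^{-n}$ at that input and vanishes at all other inputs of the $M$ segments. In particular, the chosen bumps are distinct.

Differentiate with respect to $y_{ak}$. The other segments do not move, and segment $a$ does not move up to time $\sigma$. At time $\sigma+1$ its variation is $e^{-n}$ in coordinate $i$. Because $i\notin A(j)$, no vector $u^a(t)$ moves. This is the only use of the absence of influence.

The inverse Jacobian of the subsystem $A(i)$ is a submatrix of $DF^{-1}$. By Eq.~(\ref{eq:typ}), the variation of $w^a(\tau_k)$ has norm at least $e^{-n-\Lambda Ln}$. By Eq.~(\ref{eq:fitted}), the variation of $v^a(\tau_k)$ has a component of modulus at least $e^{-(L+2)\Lambda n}$. Let $\gamma(a,k)$ be that component. The vectors $v^a(\tau_{k'})$ with $k'<k$ end before time $\sigma$ and do not move.

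The matrix $S$ is therefore block diagonal, with one triangular $J\times J$ block for each segment. Its diagonal entries have modulus at least $e^{-(L+2)\Lambda n}$. All its entries have modulus at most $e^{\Lambda T}\le e^{(L+2)\Lambda n}$. Cramer's rule in each block gives
\begin{align*}
\|S^{-1}\|\le J!\,e^{(2J-1)(L+2)\Lambda n}\le e^{C_1\Lambda n}
\end{align*}
for large $n$. This is the second inequality in Eq.~(\ref{eq:fit}), so an $n$-fit has been constructed. $\square$

\section{\label{sec:sync}Direction under synchronization}

Let $x_i$ and $x_j$ be signals of positive entropy from two systems $X$ and $Y$. For almost every choice of the maps, Theorem~2 gives the following behavior, whether or not the systems are synchronized.
\begin{center}
\begin{tabular}{lcc}
\hline
Arrangement & $\theta_N(i|j)$ & $\theta_N(j|i)$\\
\hline
$X$ drives $Y$ & $\to1$ & $\limsup<1$\\
$Y$ drives $X$ & $\limsup<1$ & $\to1$\\
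Mutual coupling & $\to1$ & $\to1$\\
Common driver only\qquad & $\limsup<1$ & $\limsup<1$\\
Independent signals & $\to0$ & $\to0$\\
\hline
\end{tabular}
\end{center}
The first four rows exclude one another. In particular, mutual coupling is separated from synchronization by a one-way or common drive. The last two rows are not claimed to be distinguishable by $\theta_N$.

The next example shows why infinite smoothness is needed. Let $g$ be a $C^\infty$ diffeomorphism of the plane that has a horseshoe and is the identity outside a compact set. Let $c$ be smooth with compact support, let $0<|\lambda|<1$, and consider
\begin{align}
z(t+1)=g(z(t)),\qquad y(t+1)=\lambda y(t)+c(z(t)).\label{eq:ex}
\end{align}
Every bounded solution is synchronized:
\begin{align}
y(t)=\phi(z(t)),\qquad \phi=\sum_{k\ge0}\lambda^k\,c\circ g^{-k-1}.\label{eq:phi}
\end{align}
Let $\Gamma>1$ bound $\|Dg^{-1}\|$. The derivatives of $c\circ g^{-k}$ up to order $r$ are $O(k^r\Gamma^{rk})$. Hence $\phi$ is $C^r$ when $|\lambda|\Gamma^r<1$.

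By the $C^r$ section theorem~\cite{HPS}, this remains true for a nonlinear response with bounded derivatives, with $|\lambda|$ replaced by its contraction constant in $y$. After a cutoff outside a large box, the theorem applies to all driver--response networks near Eq.~(\ref{eq:ex}). The horseshoe also persists and carries a regime of positive entropy. For almost every network in this open set, Proposition~1 then gives a $C^r$ cross map from the driver to the response, valid with probability arbitrarily close to one. Yet the response does not influence the driver.

Since $r$ is arbitrary, no fixed order of differentiability characterizes influence. With $i$ the response and $j$ a driver coordinate, Lemma~1 and Theorem~2 give
\begin{align*}
r\le\liminf\kappa_N\le\limsup\kappa_N\le\kappa^* .
\end{align*}
As $\lambda\to0$ one can take $r\sim\log(1/|\lambda|)/\log\Gamma$ and $\Lambda=\log(1/|\lambda|)+O(1)$, with the entropy fixed. The linear growth of $\kappa^*$ in $\Lambda$ is therefore optimal.

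The same example shows the role of chaos. If $g$ is replaced by an irrational rotation, the series (\ref{eq:phi}) is $C^\infty$ for every $c$ and $\lambda$. The statistic then tends to one in the wrong direction. Some genericity is needed as well. Completely synchronized identical systems, such as the Lorenz pair of Ref.~\cite{Nichkawde} at strong coupling, produce equal signals from which no direction can be read.

\section{\label{sec:concl}Conclusions}

Infinite differentiability of the cross map has been shown to be necessary and sufficient for a chaotic variable to influence another variable. The result holds for almost every network on a transitive graph, and on any other graph under the recurrence condition (R). Without influence, the order of smoothness is bounded in terms of the entropy and the rates of expansion and contraction. A statistic based on local polynomial fits detects this difference from one record, including under generalized synchronization.

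The results are asymptotic and concern noise-free observations. No sample size is provided, and a fixed decision threshold for $\theta_N$ requires a prior bound on $\kappa^*$. Genericity is taken among maps, and the corresponding statement for vector fields is not proved here. Whether (R) can be removed for nontransitive graphs remains open.

\appendix

\section{\label{sec:general}Almost every network has few coincidences}

The proof of Lemma~2 uses a standard dimension count, as in Ref.~\cite{SYC}. Consider finitely many equations $\mathcal E(z,F)=0$ whose unknown $z$ ranges over an open subset of a Euclidean space. Let $\mathcal E$ be continuous, smooth in $z$, and affine in $F$. Suppose that perturbations of $F$ from a finite-dimensional space $\mathcal V$ can give $\mathcal E(z,\cdot)$ any value, for every $z$.

If there are more equations than unknowns, the networks that admit a solution form a shy set. Indeed, this set is a countable union of closed sets. For each $F_0$, the solutions $(z,\omega)$ of $\mathcal E(z,F_0+\omega)=0$ with $\omega\in\mathcal V$ form a manifold of dimension less than $\dim\mathcal V$. Its projection to $\mathcal V$ has Lebesgue measure zero.

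Below, $\mathcal V$ consists of polynomial networks of sufficiently high degree. These can prescribe the values and gradients of each $f_l$ at a given number of distinct inputs.

\textit{Proof of Lemma 2(A)}: Extend each of the $k$ segments by one step. Fix the lengths and, for each variable, the pattern of equalities among its values. There are countably many such choices. Let $\nu_l$ be the number of distinct values of $x_l$ before the extension. The unknowns are the distinct values after the extension, at most $\sum_l\nu_l+kd$ in number. Each distinct input of $l$ on the original segments gives one equation of the form (\ref{eq:net}). There are $\sum_l(\nu_l+e_l)$ equations. If $\sum_le_l>kd$, the dimension count applies. $\square$

\textit{Proof of Lemma 2(B)}: Restrict the network to $A(j)$, and let $a=|A(j)|\le d$. If injectivity fails, there are nonzero vectors $\zeta(0),\dots,\zeta(2d+1)$ with $\zeta(t+1)=DF(x(t))\zeta(t)$ and $\zeta_j(t)=0$ for $0\le t\le2d$. Fix the sets
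\begin{align*}
Z_t=\{l:\zeta_l(t)=0\},\qquad Y_t=\{l:\pa(l)\subset Z_t\}\subset Z_t .
\end{align*}
For $t\le2d$ the inclusion is strict. Otherwise $Z_t$ would contain $j$ and the parents of all its members, forcing $\zeta(t)=0$.

The unknowns are $x(0),\dots,x(2d+1)$, with no repeated value of a variable up to time $2d$, and the nonzero components of the $\zeta(t)$. Their number is
\begin{align*}
a(2d+2)+\sum_{t=0}^{2d+1}(a-|Z_t|).
\end{align*}
For $t\le2d$, impose the orbit equations and the tangent equations with $l\notin Y_t$. Each tangent equation prescribes a derivative of $f_l$ in a nonzero direction, and the inputs at different times are distinct. The number of equations is
\begin{align*}
a(2d+1)+\sum_{t=0}^{2d}(a-|Y_t|).
\end{align*}
This exceeds the number of unknowns by at least $2d+1-2a\ge1$, so the dimension count applies. $\square$

\section{\label{sec:names}Positive entropy prevents fast recurrence}

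The Ornstein--Weiss theorem~\cite{OW,Shields} concerns a stationary ergodic process with finitely many symbols and entropy rate $h$. It states that the first positive time $s_b$ at which the initial $b$-name recurs satisfies $b^{-1}\log s_b\to h$ almost surely. Its use for recurrence in phase space is in the spirit of Ref.~\cite{STV}.

\textit{Lemma 3}: If $h_i>0$, the process $w=x_{A(i)}$ has a finite partition with entropy rate $h>h_i/2$ such that, almost surely, (N1) and (N2) hold for all large $b$. If also $\pa(i)=A(i)$, then (R) holds.

\textit{Proof}: Every grid partition of sufficiently small mesh has entropy rate above $h_i/2$. Fix such a mesh and translate the grid uniformly at random. Let $\Delta(t)$ be the distance from $w(t)$ to the cell boundaries. The average of $\Pr[\Delta(0)\le\epsilon]$ over translations is $O(\epsilon)$. Some translation therefore satisfies
\begin{align*}
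\sum_{t\ge1}\Pr[\Delta(t)\le t^{-2}]<\infty .
\end{align*}
For this grid, almost surely $\Delta(t)>0$ for all $t$ and $\Delta(t)>t^{-2}$ for all large $t$. Hence, for all large $b$, $\Delta(t)>b^{-2}$ throughout $0\le t<b$. By Eq.~(\ref{eq:BL}), an orbit in the box that starts within $e^{-2\Lambda b}$ of $w(0)$ stays within $e^{-\Lambda b}<b^{-2}$ of $w(t)$ at these times. This is (N1). Property (N2) follows from the Ornstein--Weiss theorem.

Finally, suppose that $|w(s)-w(0)|\le\exp(-s^{1/3})$ for a large $s$. Put $b=\lfloor s^{1/3}/(2\Lambda)\rfloor$. By (N1), the initial $b$-name recurs at time $s\le e^{hb/2}$, contrary to (N2). When $\pa(i)=A(i)$, this proves (R). $\square$

\section{\label{sec:fits}Overdetermined fits are exceptional}

The argument discretizes the orbits and applies the Borel--Cantelli lemma in an infinite-dimensional cube of perturbations. Kaloshin and Hunt~\cite{KH} used a strategy of this kind to count periodic points.

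\textit{Proof of Proposition 2}: The set $\mathcal B_n$ of networks with an $n$-fit of accuracy $K$ is closed. Indeed, there are finitely many discrete choices, the other data range over a compact set, and all the conditions are closed.

Fix any network $F_0$ and add to its $i$th component the function
\begin{align*}
\sum_{n\ge m}\sum_\beta\omega_{n,\beta}\,\psi_{n,\beta},
\end{align*}
where the $\omega_{n,\beta}$ are independent and uniform on $[-1,1]$. The bumps of one level have bounded overlap, so their sum has $C^s$ norm $O(e^{-n+s\sqrt n})$ for every $s$. The perturbation thus has a compactly supported law in the space of networks, and this law does not depend on $F_0$. It suffices to show that the perturbed network lies in $\mathcal B_n$ with a probability that is summable in $n$. Below, $n$ is large in a way that may depend on $F_0,d,m,B,\Lambda$.

There are at most $e^{nMJ}$ choices of checkpoints, components and bumps. Fix one. Let $y\in[-1,1]^{MJ}$ be the coefficients of the chosen bumps, and condition on all other coefficients. Collect the initial points, centers and polynomial coefficients into a vector $z$. It satisfies $|z|\le e^n$, and its dimension is at most
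\begin{align*}
Md+Jm\big((n+1)^m+1\big)\le M(d+1)=M(J-1).
\end{align*}
Let $\Sigma$ be the set of pairs $(z,y)$ that give an $n$-fit. At such a pair, $S=\partial_yR(z,y)$.

There is a constant $C_2$, depending only on $d$, such that the first and second derivatives of $R$ have norm at most $e^{C_2\Lambda n}$ within distance $e^{-C_2\Lambda n}$ of any point of $\Sigma$. To check this, note that the nearby maps have Jacobian norm at most $e^{2\Lambda}$ on $[-B-1,B+1]^d$. Their derivatives in $y$ and their second derivatives in $(x,y)$ are bounded there independently of $n$. Over $T=Ln+m$ steps, a small change of $(z,y)$ is amplified by at most $O(Te^{2\Lambda T})$, so the segments stay in this box if $C_2>2L$. The chain rule bounds their second derivatives by $O(T^3e^{6\Lambda T})$. Finally, the polynomials have first and second derivatives at most $e^{3n}$ on $|u-c_k|\le3$, jointly in argument and coefficients. A sufficiently large $C_2$ covers all these factors.

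Put $C_3=C_1+C_2+1$ and $K=J(2C_3+5)\Lambda$. Let $(z,y)$ and $(z',y')$ be points of $\Sigma$ with $|z-z'|\le e^{-Kn}$ and $|y-y'|\le e^{-C_3\Lambda n}$. Taylor's formula and Eq.~(\ref{eq:fit}) give
\begin{align*}
e^{-C_1\Lambda n}|y-y'|
&\le|R(z,y')-R(z,y)|+e^{C_2\Lambda n}|y-y'|^2\\
&\le\big(2+e^{C_2\Lambda n}\big)e^{-Kn}+\tfrac12e^{-C_1\Lambda n}|y-y'| .
\end{align*}
It follows that
\begin{align}
|y-y'|\le e^{(C_3\Lambda-K)n}.\label{eq:diam}
\end{align}

Cover the range of $z$ by at most $e^{(K+2)nM(J-1)}$ cubes of side $e^{-Kn}$. Cover the range of $y$ by at most $e^{(C_3\Lambda+1)nMJ}$ cubes of side $e^{-C_3\Lambda n}$. By Eq.~(\ref{eq:diam}), the part of $\Sigma$ in any product of two such cubes projects to a set of $y$ with probability at most $e^{(C_3\Lambda-K)nMJ}$. Summing over cubes and discrete choices bounds the probability of $\mathcal B_n$ by
\begin{align*}
\exp\Big(nM\big[-K+J(2C_3\Lambda+4)\big]\Big)\le e^{-nM}.
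\end{align*}
This is summable for every $F_0$. Hence the Borel set $\limsup_n\mathcal B_n$ is shy. $\square$

\end{document}
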